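\documentclass[twocolumn,nofootinbib,tightenlines,notitlepage]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\hh}{{\mathcal H}}
\newcommand{\lc}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Rotating and twisting LRS spacetimes filled with a gas:\\ sharp existence conditions and an obstruction to stellar models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find necessary and sufficient conditions for a state of a gas of massive particles to occur in a Locally Rotationally Symmetric (LRS) spacetime whose particle flow has both rotation and spatial twist. The known bound $2|Q|<\mu+p+\Pi$ on the heat flux is not sufficient. The exact range is $0<Q^2<3p(p+\Pi)$, and we also determine it at prescribed rest mass density. The conditions are necessary for every collision law, and each state obeying them occurs in a smooth solution of the Einstein--Vlasov equations. No rotating and twisting LRS solution of these equations is self similar. Gas filled spacetimes of this class are null incomplete unless the cosmological constant has a particular sign, and for that sign we construct complete ones. Finally, for any matter with $\mu+p+\Pi\neq0$, a rotating and twisting LRS body with a comoving surface of spherical topology absorbs heat through part of that surface. It therefore has no vacuum or purely outgoing exterior, whatever the symmetry of the exterior.
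\end{abstract}

\maketitle

\section{Introduction}

A spacetime is {\em Locally Rotationally Symmetric} (LRS) if each point has a continuous isotropy group preserving the matter flow. The perfect fluid solutions were classified in \cite{Ellis,SE,vEE}. In them, either the rotation $\Omega$ of the flow or the twist $\xi$ of the preferred spatial direction vanishes. Singh, Ellis, Goswami and Maharaj \cite{SEGM} showed that an imperfect fluid can have both. Its energy density $\mu$, pressure $p$, anisotropic stress $\Pi$ and heat flux $Q$ then obey
\begin{equation}\label{C}
\Omega\xi(\mu+p+\Pi)+Q(\Omega^2+\xi^2)=0,
\end{equation}
from which they obtained the condition
\begin{equation}\label{old}
0<|Q|<\tfrac12(\mu+p+\Pi).
\end{equation}
They also argued that these spacetimes are self similar, and proposed them as models of rotating, radiating stars \cite{SEGM,SEGM2}.

Van den Bergh \cite{VdB} showed that self similarity does not follow. The metrics are the hypersurface homogeneous ones of Goode and Wainwright \cite{GW}, and $\Omega\xi\neq0$ is produced by an arbitrary boost of their canonical frame. This settles the local geometry. As he pointed out, it leaves open the physical relevance of the source, which is simply read off from the Einstein tensor. Recently Bittencourt {\em et al.} \cite{BCDD} found solutions with a massless Dirac field, but these have $Q=\mu+p+\Pi=0$ and so lie outside (\ref{old}). As for stars, the expansion-free dynamical case was excluded in \cite{SGM}.

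This leads to three questions. {\em Which states with $\Omega\xi\neq0$ and $Q\ne0$ are generated by matter obeying its own equation of motion, with the flow being that of its particles? Can such solutions be self similar, or free of singularities? Can a rotating and twisting LRS region be a star?}

We answer the first two for kinetic matter. Our main result, Theorem \ref{main}, is that a state with rest mass density $n$ occurs if and only if it satisfies (\ref{C}) and
\begin{gather}
-p<\Pi<2p,\qquad 0<\mu-3p<n,\label{I1}\\
Q^2<(p+\Pi)\left(\mu-\frac{n^2}{\mu-3p}\right).\label{I2}
\end{gather}
Theorems \ref{noss} and \ref{sing} deal with self similarity and completeness. Theorem \ref{star} answers the third question in the negative for isolated bodies, without using a kinetic description.

Sections II and III set up the 1+1+2 variables and reduce the field equations. Section IV treats the gas, Section V treats bounded bodies, and Section VI discusses the scope of the results. The signature is $(-,+,+,+)$, we set $c=8\pi G=1$, and the field equations are
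\begin{equation}
G_{ab}+\Lambda g_{ab}=T_{ab}.
\end{equation}

\section{1+1+2 decomposition of spacetime}

We use the variables of \cite{Clarkson,SEGM}. Let $u^a$ be the future directed unit flow vector and $e^a$ a unit vector orthogonal to it. The tensor
\begin{equation}
N_{ab}=g_{ab}+u_au_b-e_ae_b
\end{equation}
projects onto the {\em sheet}, whose area form is $\lc_{ab}$. By LRS we mean that every point is fixed by a one parameter group of local isometries which rotates the sheet there and preserves $u^a$, $e^a$ and the matter fields. Spacetimes are smooth and connected. We take them to be simply connected, since passing to the universal cover changes neither local properties nor geodesic completeness.

The symmetry gives
\begin{align}
\nabla_au_b&=-\A u_ae_b+\B e_ae_b+\tfrac12\vartheta N_{ab}+\Omega\lc_{ab},\label{du}\\
\nabla_ae_b&=-\A u_au_b+\B e_au_b+\tfrac12\phi N_{ab}+\xi\lc_{ab}.\label{de}
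\end{align}
Here $\A$ is the acceleration, $\phi$ is the sheet expansion, and
\begin{equation}
\B=\tfrac13\Theta+\Sigma,\qquad \vartheta=\tfrac23\Theta-\Sigma
\end{equation}
in terms of the expansion $\Theta$ and the shear $\Sigma$. The magnetic Weyl scalar is \cite{Clarkson}
\begin{equation}\label{H}
\hh=3\xi\Sigma-(2\A-\phi)\Omega.
\end{equation}
The energy momentum tensor is
\begin{equation}\label{T}
T_{ab}=\mu u_au_b+2Qu_{(a}e_{b)}+p_\parallel e_ae_b+p_\perp N_{ab},
\end{equation}
with $p_\parallel=p+\Pi$ and $p_\perp=p-\frac12\Pi$.

We use the same letter for a vector and its one-form. An invariant scalar $\Psi$ has no sheet gradient, so $d\Psi=-\dot\Psi u+\hat\Psi e$, where dot and hat denote derivatives along $u$ and $e$.

\section{LRS spacetime field equations}

The local metrics found in this section are known \cite{GW,VdB}. We derive them in a form that covers timelike, null and spacelike orbits at once, and in which $Y$, $r$, $K$ and $\chi$ below are defined covariantly. The latter property is needed for the global results.

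Equations (\ref{du}) and (\ref{de}) give $[u,e]=\A u-\B e$ and
\begin{equation}\label{LieN}
\mathcal L_uN_{ab}=\vartheta N_{ab},\qquad \mathcal L_eN_{ab}=\phi N_{ab}.
\end{equation}
With $\kappa=\phi e-\vartheta u$, they also give
\begin{align}
du&=-\A\,u\wedge e+2\Omega\lc,\nonumber\\
de&=-\B\,u\wedge e+2\xi\lc,\label{struct}\\
d\lc&=\kappa\wedge\lc .\nonumber
\end{align}
The sheet part of $d^2\Psi=0$ is the identity $\Omega\dot\Psi=\xi\hat\Psi$ of \cite{SEGM}. The equations $d^2u=d^2e=0$ read
\begin{equation}\label{lin}
\begin{aligned}
d\Omega+\Omega\kappa&=\A(\Omega e-\xi u),\\
d\xi+\xi\kappa&=\B(\Omega e-\xi u).
\end{aligned}
\end{equation}
Along any curve this is a homogeneous linear system, so the pair $(\Omega,\xi)$ vanishes either everywhere or nowhere. From now on it vanishes nowhere.

Contracting (\ref{lin}) with $\Omega u-\xi e$ gives $\Omega\vartheta=\xi\phi$. The invariant two-form $d\kappa$ is a combination of $u\wedge e$ and $\lc$. The first coefficient vanishes because $d^2\lc=0$, and the second is $2(\xi\phi-\Omega\vartheta)=0$. Hence $\kappa=d\ln Y^2$ for a positive function $Y$, unique up to a constant factor. Put
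\begin{equation}
\alpha=Y^2\Omega,\qquad\beta=Y^2\xi,\qquad F=\alpha^2-\beta^2 .
\end{equation}
Then (\ref{lin}) says that $d\alpha=\A(\alpha e-\beta u)$ and $d\beta=\B(\alpha e-\beta u)$. Together with (\ref{struct}), this shows that $\alpha e-\beta u$ is closed. We define $r$ and $K$ by
\begin{equation}\label{rK}
dr=\alpha e-\beta u,\qquad K=\alpha u-\beta e ,
\end{equation}
so that $K\cdot\nabla r=0$ and $\nabla r\cdot\nabla r=-K\cdot K=F$.

Invariant scalars are constant along $K$ and along the sheet, so they are locally functions of $r$. Writing a prime for $d/dr$, we have $\A=\alpha'$, $\B=\beta'$, $\vartheta=2\beta Y'/Y$ and, using (\ref{H}),
\begin{equation}\label{phiH}
\phi=2\alpha Y'/Y,\qquad \hh=-(F/Y^2)' .
\end{equation}

Reversing $e$ at fixed $\lc$ changes the sign of $\beta$. Near any point we may therefore assume $\alpha+\beta\neq0$. Wherever this holds, set
\begin{equation}\label{chi}
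\chi=-\frac{u+e}{\alpha+\beta}.
\end{equation}
Since $dr\wedge(u+e)=-(\alpha+\beta)\,u\wedge e$, the $u\wedge e$ terms in $d\chi$ cancel, leaving
\begin{equation}\label{dchi}
d\chi=-2Y^{-2}\lc .
\end{equation}

\begin{lem}\label{form}
Where $\alpha+\beta\ne0$, we have locally
\begin{gather}
g=-F\chi^2-2\chi\,dr+Y^2\gamma,\qquad \chi=dv-2\omega,\label{metric}\\
u=-\alpha\chi-\frac{dr}{\alpha+\beta},\qquad e=-\beta\chi+\frac{dr}{\alpha+\beta}.\label{frame}
\end{gather}
Here $\gamma$ is a two-metric of constant curvature $k$, $d\omega$ is its area form, and $K=\partial_v$ is a Killing vector. Conversely, any constant $k$ and functions $\alpha,\beta,Y$ of $r$ with $\alpha+\beta\neq0$ and $Y>0$ define an LRS geometry with $\Omega=\alpha/Y^2$ and $\xi=\beta/Y^2$.
\end{lem}

\begin{proof}
The $[u,e]$ planes are integrable. By (\ref{LieN}), $\gamma=Y^{-2}N$ descends to the local space of their leaves. Its curvature is an invariant scalar, so it has no sheet gradient and is constant. By (\ref{dchi}), $\chi+2\omega$ is locally an exact form $dv$. Since $\chi\wedge dr=-u\wedge e$, the functions $v,r$ are coordinates on the leaves. Solving (\ref{rK}) and (\ref{chi}) for $u,e$ gives (\ref{frame}), and hence (\ref{metric}). Also $\chi(K)=1$ and $K(r)=0$, so $K=\partial_v$.

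Conversely, a rotation of $\gamma$ changes $\omega$ by an exact form, which can be absorbed in $v$. This supplies the isotropy. The values of $\Omega,\xi$ follow by differentiating (\ref{frame}).
\end{proof}

Note that a boost $u\pm e\mapsto c(r)^{\pm1}(u\pm e)$ preserves this form, with $\alpha\pm\beta\mapsto c^{\pm1}(\alpha\pm\beta)$.

Where $F\neq0$, setting $dt=dv+dr/F$ turns (\ref{metric}) into the NUT type metric $-F(dt-2\omega)^2+dr^2/F+Y^2\gamma$. Its Ricci tensor has the following eigenvalues along $K$, along $\nabla r$ and on the sheet:
\begin{align}
R_K&=-\tfrac12F''-F'Y'/Y-2F/Y^4,\nonumber\\
R_r&=-\tfrac12F''-F'Y'/Y-2FY''/Y,\label{Ric}\\
R_N&=[k-(FYY')']/Y^2+2F/Y^4.\nonumber
\end{align}
The field equations therefore become
\begin{equation}\label{Tform}
T_{ab}=\lambda(g_{ab}-N_{ab})+\rho K_aK_b+p_\perp N_{ab},
\end{equation}
where
\begin{align}
\rho&=\frac{2}{Y^4}-\frac{2Y''}{Y},\label{E1}\\
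p_\perp&=\Lambda+\frac{F''}{2}+\frac{F'Y'}{Y}+\frac{FY''}{Y}+\frac{F}{Y^4},\label{E2}\\
\lambda&=\Lambda+\frac{F'Y'}{Y}+\frac{FY'^2-k}{Y^2}-\frac{F}{Y^4}.\label{E3}
\end{align}
In the coordinates of (\ref{metric}) the Einstein tensor is polynomial in $F,F',F''$, so these equations also hold where $F=0$. A tensor of the form (\ref{Tform}), with coefficients depending on $r$, is divergence free exactly when
\begin{equation}\label{cons}
(Y^2\lambda)'=2YY'p_\perp-\tfrac12Y^2F'\rho .
\end{equation}
The expressions (\ref{E1})--(\ref{E3}) satisfy this identically.

Comparing (\ref{T}) with (\ref{Tform}) gives
\begin{equation}\label{comp}
\mu=\rho\alpha^2-\lambda,\quad p_\parallel=\rho\beta^2+\lambda,\quad Q=-\rho\alpha\beta ,
\end{equation}
which implies (\ref{C}). Since $Y''$, $F''$ and $k$ are free, geometry alone puts no other condition on $\Omega,\xi,\mu,p,\Pi,Q$ at a point. Any further restriction has to come from the matter.

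\section{Gas filled LRS spacetimes with $\Omega,\xi\neq0$}

A {\em gas} is described by a function $f\geq0$ of position and of the future unit timelike velocity $w^a$. We absorb the particle mass into $f$. With $w^0=-u\cdot w$ and the invariant measure $d\varpi=d^3w/w^0$, the rest mass current and the energy momentum tensor are
\begin{equation}\label{mom}
J^a=\int fw^a\,d\varpi,\qquad T^{ab}=\int fw^aw^b\,d\varpi .
\end{equation}
We require these to be finite and non-zero at each point. The flow vector is that of the particles,
\begin{equation}
J^a=nu^a,\qquad n>0,
\end{equation}
which removes the freedom to boost $u^a$.

No transport equation is assumed unless we say so. The gas obeys the {\em Vlasov equation} if $f$ is smooth and constant along the geodesic flow. We use the standard fact that the moments (\ref{mom}) of a solution of this equation, with locally uniformly compact velocity support, are divergence free \cite{SZa}.

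There are two constants of geodesic motion,
\begin{equation}
E=-K\cdot w,\qquad j=Y^2N_{ab}w^aw^b .
\end{equation}
The second is conserved because (\ref{du}) and (\ref{de}) imply $\nabla_{(c}N_{ab)}=-\kappa_{(c}N_{ab)}$. Write $w=w^0u+w^1e+w_\perp$ and $w^r=w\cdot\nabla r$. Then
\begin{gather}
E=\alpha w^0+\beta w^1,\qquad w^r=\beta w^0+\alpha w^1,\label{Ew}\\
(w^r)^2=E^2-F(1+j/Y^2).\label{U}
\end{gather}

\subsection{Constraints on thermodynamic variables}

We first determine which pairs $(J^a,T^{ab})$ belong to a gas at one point. Necessary conditions go back to Taub \cite{Taub}, and were extended to non-zero heat flux by Boccelli and McDonald \cite{BM} using positivity of a moment matrix. We need sufficiency as well. The rotation of vectors in the following proof is the device used by Sturm and Zhang \cite{SZ} for rank one decompositions of matrices.

\begin{lem}\label{moments}
Let $J^a=nu^a$ with $n>0$, let $T^{ab}$ be symmetric, and put $\tau=-T^a{}_a$. These are the moments of a gas if and only if
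\begin{equation}\label{real}
0<\tau<n,\qquad T^{ab}-\frac{J^aJ^b}{\tau}\ \text{ is positive definite}.
\end{equation}
In that case $f$ can be chosen smooth, with compact support disjoint from any given closed nowhere dense subset $Z$ of the unit hyperboloid.
\end{lem}

\begin{proof}
For a gas, $\tau=\int f\,d\varpi>0$ and $n=\int fw^0d\varpi>\tau$. For a covector $V_a\neq0$,
\[
\Big(T^{ab}-\frac{J^aJ^b}{\tau}\Big)V_aV_b=\int f\,\big[V\cdot(w-J/\tau)\big]^2d\varpi .
\]
This is positive, since a hyperplane meets the hyperboloid in a set of measure zero.

Now assume (\ref{real}). Put $m=J/\tau$, $C=T/\tau-m\otimes m$ and $\delta=n^2/\tau^2-1>0$. Then $m\cdot m=-1-\delta$ and $g_{ab}C^{ab}=\delta$. As $C$ is positive definite, we can write
\[
C=\tfrac14\sum_{i=1}^4z_i\otimes z_i,\qquad \sum_{i=1}^4 z_i\cdot z_i=4\delta .
\]
If the $z_i\cdot z_i$ are not all equal to $\delta$, one is larger and one is smaller, say for $i=1,2$. Replace this pair by $z_1\cos t+z_2\sin t$ and $z_2\cos t-z_1\sin t$, which leaves $C$ unchanged. For some $t\in(0,\pi/2)$ the first vector has square $\delta$. After at most three such steps, $z_i\cdot z_i=\delta$ for every $i$.

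For each $i$ the polynomial
\[
(m+tz_i)\cdot(m+tz_i)+1=\delta t^2+2(m\cdot z_i)t-\delta
\]
has roots $t_-<0<t_+$ with $t_+t_-=-1$. Between the roots $m+tz_i$ is timelike, so both points $m+t_\pm z_i$ lie on the future hyperboloid. Give them the weights $|t_\mp|/(t_+-t_-)$. The weights sum to one, and with respect to them $t$ has mean $0$ and mean square $1$. The first and second moments are thus $m$ and $m\otimes m+z_i\otimes z_i$. Multiplying by $\tau/4$ and summing over $i$, we obtain a measure on at most eight points whose moments are $J$ and $T$.

It remains to replace this measure by a smooth function. Let $\mathcal C\subset\mathbb R^{14}$ be the convex set of moments of smooth $f\geq0$ with compact support off $Z$. Point masses can be approximated by such functions. So the open set of all pairs $(J,T)$ with $J$ future timelike and satisfying (\ref{real}) lies in the closure of $\mathcal C$. In finite dimensions a convex set has the same interior as its closure. Hence this open set lies in $\mathcal C$.
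\end{proof}

For the tensor (\ref{T}) we have $\tau=\mu-3p$. Positive definiteness in (\ref{real}) means $p_\perp>0$, $p_\parallel>0$ and $Q^2<p_\parallel(\mu-n^2/\tau)$. Thus (\ref{real}) is equivalent to (\ref{I1}) and (\ref{I2}).

\subsection{Existence and construction of solutions}

We now show that the Einstein--Vlasov equations impose nothing beyond (\ref{C}) and these inequalities. The proof also gives a procedure for constructing the solutions.

\begin{thm}\label{main}
Fix $\Lambda$, and let $\Omega,\xi,\phi,\hh,n,\mu,p,\Pi,Q$ be real numbers with $\Omega\xi\neq0$. The following are equivalent.
\begin{enumerate}
\item[(i)] They are the values at some point of an LRS spacetime filled with a gas, with any collision law.
\item[(ii)] They are the values at some point of a smooth LRS solution of the Einstein--Vlasov equations which has compact velocity support and $\Omega\xi\neq0$ everywhere.
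\item[(iii)] They satisfy (\ref{C}), (\ref{I1}) and (\ref{I2}).
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by (\ref{comp}) and Lemma \ref{moments}. Assume (iii).

{\em Step 1: the initial distribution.} By (\ref{I2}),
\[
4Q^2<4\mu p_\parallel\leq(\mu+p_\parallel)^2 .
\]
So (\ref{C}) forces $F_0=\Omega^2-\xi^2\neq0$. At the initial point take $Y=1$, $\alpha=\Omega$ and $\beta=\xi$. Apply Lemma \ref{moments} with
\[
Z=\{w^r=0\}\cup\{w_\perp=0\},
\]
and average the resulting function over rotations of the sheet. Averaging does not change its moments.

Let $\sigma=\pm1$ be the sign of $w^r$, let $\varphi$ be the polar angle of $w_\perp$, and put
\[
U=\sqrt{E^2-F(1+j/Y^2)} .
\]
By (\ref{U}) we have
\begin{equation}\label{w}
w=\frac{EK+\sigma U\nabla r}{F}+w_\perp .
\end{equation}
Thus, for each $\sigma$, the functions $(E,j,\varphi)$ are coordinates off $Z$. At fixed $w_\perp$, (\ref{Ew}) gives $\partial E/\partial w^1=w^r/w^0$, so
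\begin{equation}\label{meas}
d\varpi=\frac{dE\,dj\,d\varphi}{2Y^2U}.
\end{equation}
The initial distribution is therefore given by two smooth functions $f_\sigma(E,j)\geq0$ with compact supports, on which $j>0$ and $U>0$. One of the two may vanish. From now on we keep $f_\pm$ fixed. We restrict $(F,Y)$ to a neighbourhood of $(F_0,1)$ in which $F\ne0$ and $U$ stays positive on both supports.

{\em Step 2: the Vlasov equation.} Take any metric (\ref{metric}) with $(F,Y)$ in this neighbourhood and equal to $(F_0,1)$ at $r=0$. Use the auxiliary frame (\ref{frame}) with $\alpha+\beta$ equal to the constant $\Omega+\xi$. At $r=0$ this is the frame of Step 1. The vectors (\ref{w}) with $(E,j)$ in the support of $f_\sigma$ are unit timelike, and they stay future directed by continuity in $r$.

Set $f=f_\sigma(E,j)$ for $w^r\ne0$, and $f=0$ for $w^r=0$. This function vanishes near $w^r=0$, so it is smooth. It is LRS, and it solves the Vlasov equation because $E$ and $j$ are conserved. By (\ref{meas}) its velocity integrals are
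\begin{equation}
\av{h}=\frac{\pi}{Y^2}\sum_\sigma\int h\,f_\sigma\,\frac{dE\,dj}{U}.
\end{equation}
In particular,
\[
T_{ab}K^a\nabla^br=-\av{\sigma UE}=-\frac{\pi}{Y^2}\sum_\sigma\sigma\!\int Ef_\sigma\,dE\,dj .
\]
The last sum does not depend on $r$. At $r=0$, by (\ref{T}) and (\ref{rK}), the left side is minus the left side of (\ref{C}). Hence it vanishes for all $r$. The energy momentum tensor of $f$ therefore has the form (\ref{Tform}), with coefficients
\begin{equation}
\tilde\lambda=\frac{\av{U^2}}{F},\quad
\tilde\rho=\frac{\av{E^2+U^2}}{F^2},\quad
\tilde p_\perp=\frac{\av{j}}{2Y^2}.
\end{equation}
These are smooth functions of $(F,Y)$ alone.

{\em Step 3: the Einstein equations.} Equations (\ref{E1}) and (\ref{E2}) become the regular autonomous system
\begin{equation}\label{ode}
\begin{aligned}
Y''&=Y^{-3}-\tfrac12\tilde\rho\,Y,\\
F''&=2(\tilde p_\perp-\Lambda)-\frac{2F'Y'}{Y}-\frac{4F}{Y^4}+\tilde\rho F .
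\end{aligned}
\end{equation}
It has a unique smooth solution near $r=0$ with
\begin{equation}\label{data}
\begin{aligned}
Y(0)&=1,& Y'(0)&=\phi/(2\Omega),\\
F(0)&=F_0,& F'(0)&=F_0\phi/\Omega-\hh .
\end{aligned}
\end{equation}
The constant $k$ does not appear in (\ref{ode}). Choose it so that the right side $\lambda$ of (\ref{E3}) equals $\tilde\lambda$ at $r=0$. Both $G_{ab}+\Lambda g_{ab}$ and the energy momentum tensor of $f$ satisfy (\ref{cons}), and they have the same $\rho$ and $p_\perp$. So $Y^2(\lambda-\tilde\lambda)$ is constant, and hence zero. All the field equations hold.

{\em Step 4: the particle frame.} The current $J^a$ is timelike and lies in the $[u,e]$ plane, with frame components depending only on $r$. The particle frame is thus a boost of the auxiliary frame by a smooth factor $c(r)$, and $c(0)=1$ by Step 1. By Lemma \ref{form}, (\ref{phiH}) and (\ref{data}), all nine scalars take the prescribed values at $r=0$. Shrinking the interval of $r$ makes $\Omega\xi\neq0$ everywhere.
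\end{proof}

If $\xi^2>\Omega^2$, the surfaces of constant $r$ are spacelike and the solutions are of Bianchi type II, VIII or IX. For these types the evolution of given Einstein--Vlasov data is well studied \cite{Rendall,RT}, and the new information is which macroscopic states occur. If $\Omega^2>\xi^2$, the surfaces are timelike and the solutions are stationary.

Eliminating $n$ gives a statement in the variables of \cite{SEGM}.

\begin{cor}\label{range}
A state $(\mu,p,\Pi,Q)$ occurs in a rotating and twisting LRS gas if and only if
\begin{equation}\label{new}
\mu>3p,\quad -p<\Pi<2p,\quad 0<Q^2<3p(p+\Pi).
\end{equation}
At points where $\Pi=0$, the possible values of $\Omega^2/\xi^2$ are exactly the positive numbers outside $[\frac13,3]$.
\end{cor}

\begin{proof}
Since $\mu+p_\parallel>0$, equation (\ref{C}) requires $Q\neq0$. The right side of (\ref{I2}) increases to $3p(p+\Pi)$ as $n$ decreases to $\mu-3p$. So an admissible $n$ exists exactly under (\ref{new}). In that case $0<2|Q|<\mu+p_\parallel$, and (\ref{C}) has a real non-zero root $\Omega/\xi$.

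For $\Pi=0$, the quantity
\[
\frac{|\Omega\xi|}{\Omega^2+\xi^2}=\frac{|Q|}{\mu+p}
\]
takes every positive value below $\sqrt3\,p/(\mu+p)$. The supremum of this bound over $\mu>3p>0$ is $\sqrt3/4$, which corresponds to $\Omega^2/\xi^2=3$ or $\frac13$.
\end{proof}

The range (\ref{new}) is always strictly smaller than (\ref{old}), because $3pp_\parallel<\mu p_\parallel\leq\frac14(\mu+p_\parallel)^2$. For a cold gas it limits $|Q|$ to order $p$, whereas (\ref{old}) allows order $\mu$. Energy conditions do not detect the difference. For example, $(\mu,p,\Pi,Q)=(7,1,0,2)$ obeys (\ref{old}) and the dominant and strong energy conditions, but violates (\ref{new}). The dustlike models $p=\Pi=0$ of \cite{SEGM2} are also excluded for a gas, as is the null class $\Omega^2=\xi^2$ (class B3 of \cite{GW,VdB}).

\subsection{Absence of self similarity}

Self similar rotating and twisting metrics do exist \cite{VdB}. We call an Einstein--Vlasov solution {\em self similar} if it admits a vector field $X$ with $\mathcal L_Xg=2g$ whose local flow carries $f$ to constant multiples of itself. Here the flow acts on unit velocities through their directions.

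\begin{thm}\label{noss}
An LRS solution of the Einstein--Vlasov equations with $\Omega\xi\neq0$ is never self similar.
\end{thm}

\begin{proof}
By (\ref{Tform}),
\begin{equation}\label{lamF}
\lambda F=T^{ab}\nabla_ar\nabla_br=\int f(w^r)^2d\varpi>0,
\end{equation}
so $F\neq0$. Let $h$ be a smooth function of compact support on the $(E,j)$ plane. Then $fh(E,j)$ solves the Vlasov equation, and by (\ref{w}) its velocity support is locally uniformly compact. Its current is invariant and divergence free, so
\[
Y^2\int f\,h(E,j)\,w^r\,d\varpi
\]
is constant. In other words, the image of $Y^2fw^rd\varpi$ under $w\mapsto(E,j)$ is the same finite signed measure at every point. Its total mass is $Y^2n\beta\neq0$. Let $\nu$ be this measure divided by its total mass. By (\ref{Ew}), $\nu$ is the image of
\begin{equation}\label{nu}
\frac fn\Big(w^0+\frac{\Omega}{\xi}w^1\Big)d\varpi
\end{equation}
under the map $E=\beta(w^1+w^0\Omega/\xi)$, $j=Y^2|w_\perp|^2$.

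Suppose that $X$ exists, and let its flow take $x_1$ to $x_2$ in a small parameter time $t\neq0$. The flow preserves the direction of $J^a$, hence that of $u^a$, and hence the axis $e^a$ of the vorticity. Both $\Omega$ and $\xi$ are therefore multiplied by $\exp(-t)$. Also $f/n$ is the same function of $(w^1,|w_\perp|)$ at the two points. So (\ref{nu}) is the same at both, and $\nu$ is invariant under $(E,j)\mapsto(c_1E,c_2j)$, where
\[
c_1=\frac{\beta(x_2)}{\beta(x_1)},\qquad c_2=\frac{Y^2(x_2)}{Y^2(x_1)} .
\]

Since $c_1/c_2=\exp(-t)$, one of these positive numbers differs from $1$. Suppose it is $c_1$, and let $c=\max(c_1,1/c_1)$. The disjoint sets $\{c^i\leq|E|<c^{i+1}\}$, $i\in\mathbb Z$, all have the same $\nu$-measure. As $\nu$ is finite, this common value is zero. The line $E=0$ also has measure zero, because its preimage is $d\varpi$-null. Hence $\nu$ has total mass zero, a contradiction. If $c_2\neq1$, the same argument applies to $j$.
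\end{proof}

\subsection{Geodesic completeness}

For spacelike orbits, incompleteness is familiar from homogeneous cosmology; see \cite{Rendall} for collisionless matter. For timelike orbits there may be closed timelike curves, so singularity theorems that assume a causality condition do not apply. The following focusing argument of Raychaudhuri type covers both cases.

\begin{thm}\label{sing}
(a) Let an LRS spacetime be filled with a gas, with any collision law, and let $\Omega\xi\neq0$ at one point. Then $\Omega^2-\xi^2$ vanishes nowhere. If
\begin{equation}\label{sign}
\Lambda(\Omega^2-\xi^2)\geq0,
\end{equation}
and in particular if $\Lambda=0$, then every null geodesic tangent to $u\pm e$ is incomplete.

(b) Let $(n,\mu,p,\Pi,Q)$ satisfy (\ref{I1}), (\ref{I2}) and $Q\neq0$. For either sign of $\Omega^2-\xi^2$, there is a geodesically complete LRS Einstein--Vlasov solution which has this state at every point, with constant non-zero $\Omega,\xi$ and with $\Lambda=p_\perp-\Omega^2+\xi^2$.
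\end{thm}

\begin{proof}
(a) By (\ref{lin}), $(\Omega,\xi)$ vanishes nowhere. Equation (\ref{lamF}) uses no transport equation, so it shows that $F\neq0$ everywhere. Hence $\chi$ is defined globally. The null field $L^a=-\chi^a$ satisfies
\[
L^a\nabla_aL_b=-L^a(d\chi)_{ab}=0,\qquad L(r)=1 .
\]
Thus the geodesics along $u+e$ have $r$ as an affine parameter.

Put $W=|F|^{1/4}Y>0$. Differentiating twice and using (\ref{Ric}) gives
\begin{equation}
\frac{W''}{W}=-\frac{3}{16}\Big(\frac{F'}{F}\Big)^2-\frac{FR_r}{2F^2}.
\end{equation}
The field equations read $R_{ab}=T_{ab}+(\frac12\tau+\Lambda)g_{ab}$, so
\[
FR_r=\int f\big[(w^r)^2+\tfrac12F\big]d\varpi+\Lambda F .
\]
The bracket is positive if $F>0$. It is also positive if $F<0$, because then $(w^r)^2\geq|F|$ by (\ref{U}). Under (\ref{sign}) we conclude that $W''<0$. No positive function on the whole real line is strictly concave, so the geodesic is incomplete. Reversing $e$ gives the result for $u-e$.

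(b) Choose $\Omega,\xi$ with
\[
(\Omega\pm\xi)^2=\tfrac12(\mu+p_\parallel)\mp Q .
\]
Both right sides are positive, and either sign of $F_0=\Omega^2-\xi^2$ can be arranged. We then have $2\Omega\xi=-Q\neq0$ and $2(\Omega^2+\xi^2)=\mu+p_\parallel$, so (\ref{C}) holds.

Carry out the construction of Theorem \ref{main} with $\phi=\hh=0$ and $\Lambda=p_\perp-F_0$. By (\ref{comp}), $\tilde\rho(F_0,1)=2$. So $Y=1$, $F=F_0$ solves (\ref{ode}) for all real $r$, and all the scalars are constant.

Take $\gamma$ complete and simply connected. If $k\leq0$, let $v$ range over $\mathbb R$. If $k>0$, take the surfaces of constant $r$ to be the Hopf bundle $S^3\to S^2$, with $\chi$ the multiple of its connection form that satisfies (\ref{dchi}). In both cases the Riemannian metric $\chi^2+dr^2+\gamma$ is complete.

Along a geodesic of any causal character, with tangent $w$, the quantities $E$, $j$ and $w\cdot w$ are constant. Hence so are
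\[
(w^r)^2=E^2-F_0(j-w\cdot w),\qquad \chi(w)=\frac{E-w^r}{F_0}.
\]
The geodesic thus has constant speed in a complete Riemannian metric, and so it is complete.
\end{proof}

By (a), the solutions in (b) have $\Lambda(\Omega^2-\xi^2)<0$. A constant rescaling of the metric gives any other $\Lambda$ of the same sign. The range of $\Lambda$ in (\ref{sign}) is therefore optimal.

\section{Obstruction to stellar models}

In this section the matter is arbitrary. Consider a body whose boundary is a timelike hypersurface tangent to $u^a$, with outward unit normal $s^a$. Let $S$ be a cross section of the boundary which is transverse to $u^a$ and diffeomorphic to a sphere. We assume only that the body is LRS in a one-sided neighbourhood of $S$, with all fields smooth up to the boundary. No symmetry is required of the surface, the core or the exterior.

The argument rests on (\ref{dchi}), which is the same obstruction that produces the string singularity of NUT space \cite{Misner}. For stationary rotating LRS perfect fluids, matchings to a NUT exterior were constructed in \cite{BFGMP}.

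\begin{thm}\label{star}
Suppose that $\Omega\xi\neq0$ and $\mu+p+\Pi\neq0$ on $S$. Then the outward energy flux $-T_{ab}u^as^b$ takes both signs on $S$. Consequently the body cannot be joined, without a surface layer, to an exterior in which this flux is non-negative. In particular the exterior cannot be vacuum or purely outgoing radiation.
\end{thm}

\begin{proof}
The neighbourhood of $S$ can be taken simply connected, so $Y$ is defined on it. The product $\Omega\xi$ has one sign on $S$. Reversing $e$ if necessary, we have $\alpha+\beta\neq0$ on all of $S$, so $\chi$ is defined there. Stokes' theorem and (\ref{dchi}) give
\begin{equation}\label{stokes}
\int_SY^{-2}\lc=0 .
\end{equation}

Projection along $u$ identifies the tangent planes of $S$ with the planes orthogonal to $u$ and $s$. Let $dS$ be the area form induced on $S$ by this identification. The sheet and the projected plane both lie in the rest space of $u$, with unit normals $e$ and $s$ respectively. Hence, for a suitable orientation, $\lc$ restricts to $(e\cdot s)\,dS$, and
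\begin{equation}
\int_SY^{-2}(e\cdot s)\,dS=0 .
\end{equation}
If $e\cdot s$ vanished identically, $e$ would define a nowhere zero vector field on a sphere, which is impossible. So $e\cdot s$ takes both signs.

By (\ref{C}), $Q$ has no zero on $S$, and so it has one sign there. The flux $-T_{ab}u^as^b=Q\,e\cdot s$ therefore takes both signs.

In the absence of a surface layer, the first and second fundamental forms of the boundary agree on its two sides. By the Codazzi equation they determine $G_{ab}u^as^b$. The exterior therefore has the same flux, which is negative on part of $S$.
\end{proof}

The hypothesis $\mu+p+\Pi\neq0$ holds for every gas and for all matter obeying (\ref{old}).

Equation (\ref{stokes}) holds on any embedded sphere along which $\Omega\xi\neq0$. So $\lc$ restricts to zero somewhere on such a sphere, and the sphere cannot be everywhere transverse to the $[u,e]$ planes. In a spherical star the symmetry spheres are orthogonal to those planes, and transversality survives uniformly small changes of $u$ and $e$. Thus a spherical star has no regular small perturbation into this class near a whole symmetry sphere, however small $\Omega$ and $\xi$ are.

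\section{Discussion}

We have determined exactly which states of a massive gas support simultaneous rotation and twist in an LRS spacetime. The sharp range (\ref{new}) replaces the necessary condition (\ref{old}), and every admissible state occurs in a solution of a closed system of matter and field equations. Collisions cannot enlarge the set of states, since collisionless matter already attains all of them. The solutions fall into a stationary family with $\Omega^2>\xi^2$ and a spatially homogeneous family with $\xi^2>\Omega^2$, and no gas filled spacetime passes from one to the other.

The collisionless solutions are never self similar, and completeness requires $\Lambda(\Omega^2-\xi^2)<0$. Independently of kinetic theory, heat must enter a rotating and twisting LRS body through part of its surface. This rules out the isolated stars proposed in \cite{SEGM}, provided the surface moves with the matter and carries no thin shell.

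Theorem \ref{main} is local in $r$. It also leaves the acceleration $\A$ unprescribed, since in general $\A$ depends on further velocity integrals of $f$. We have not determined the range of $\A$, nor whether each admissible state occurs for a given non-zero Boltzmann collision term.

\end{document}
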